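\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newtheorem{result}{Result}

\begin{document}

\title{Convergent and optimal linked expansions for rare-earth
transition intensities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Direct, many-body and Judd-Pooler calculations of two-photon amplitudes
agree to all orders, but the two series can diverge. We show that the first
$k$ linked orders, multiplied by suitable weights, give a $k$-body operator
that converges geometrically to the direct result at every non-resonant
photon energy and for any strength of interaction. We find its worst-case
error exactly and prove that no $k$-body operator, however it is calculated
or fitted, has a smaller one. The corresponding problem with configuration
mixing is also solved, in a finite basis.
\end{abstract}

\section{Introduction}

Two-photon intensities within the $4f^N$ configuration have been calculated
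by the method of Judd and Pooler \cite{JP,Downer}, by linked many-body
perturbation theory \cite{BR}, and directly from the eigenstates of
$4f^N$ and $4f^{N-1}5d$ \cite{BKR}. Reid, Burdick and Kooy \cite{RBK}
reconciled these methods in a four-state model, through the second inverse
power of the energy denominator, and stated without proof how the agreement
continues. They concluded that the Judd-Pooler method cannot be fitted into
the linked theory. They also noted that neither perturbation method is
adequate for divalent lanthanides.

Linked expansions of effective operators have since been developed by Duan
and co-workers \cite{DR,DRR}. Their two-photon theory \cite{DRR} expands only
the contribution of high-lying intermediate states. The low-lying states,
whose denominators vary too much, are summed directly. Direct summation has
accounted for the spectrum of Eu$^{2+}$ in CaF$_2$ \cite{DRB}, and recent work
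on one-photon intensities also resolves the levels of the excited
configuration \cite{Lepers}. As far as we know, none of this work gives a
linked expansion with guaranteed convergence, or a bound on its error. Two
questions therefore remain. Can a linked operator reproduce the direct result
when the perturbation series diverges? How accurate can an effective operator
be if it contains at most $k$-body terms?

We answer both questions here. The usual diagrams can be kept, provided that
each order is multiplied by a numerical weight. For one excited configuration,
with true energy denominators between $a>0$ and $b$, the error after $k$ terms
is at most
\begin{equation}\label{eq:headline}
 \frac{b-a}{2ab}
 \left(\frac{\sqrt b-\sqrt a}{\sqrt b+\sqrt a}\right)^{k-1}
\end{equation}
times the geometric mean of the total dipole strengths of the initial and final
states. This is also the smallest error that any $k$-body operator can
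guarantee, up to the value of $k$ at which every operator in the shell is
$k$-body. We first establish the equivalence of the three methods to all
orders. We then derive the error bound for any number of excited
configurations, construct a model that attains it, and consider configuration
mixing.

Several of our tools are borrowed. Reweighting a divergent iteration is the
idea of the Chebyshev semi-iterative method \cite{GV}, and a simpler rescaling
of perturbation series goes back to Goldhammer and Feenberg \cite{GF}. The
polynomials we need are known \cite{KVZ,Privalov,Sunderhauf}. Thomas, Chen and
Ortner \cite{TCO} used polynomial approximation to bound body-order expansions
in the atomic positions of tight-binding models. Our model combines Feynman's
clock Hamiltonian \cite{Feynman} with a relation between tridiagonal matrices
and best approximation that Montanaro and Shao \cite{MS} used to bound query
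complexity. What is new is the determination of the optimal many-electron
transition operators and their exact errors.

\section{Perturbation theory}\label{sec:pt}

We consider $N$ electrons, $m$ valence spin-orbitals ($m=14$ for $4f$), and any
number of excited orbitals, which may include the continuum. Let $\hat n$ count
the excited electrons. The model space $P$ has $\hat n=0$, and the intermediate
space $Q$ has $\hat n=1$. The Hamiltonian is $H=H_0+V$. The one-body operator
$H_0$ vanishes on the valence orbitals, and on the excited orbitals it is a
self-adjoint operator $h$ that is bounded below. The perturbation $V$ is a
Hermitian one- and two-body operator, bounded on $P$ and $Q$. The Coulomb
interaction has this property, by Hardy's inequality, because each pair of
electrons includes one in a valence orbital of finite kinetic energy.

As in the model of Ref.~\cite{RBK}, we omit core excitations and assume that $V$
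commutes with $\hat n$. It may mix the excited configurations with each other.
The restriction is lifted in Section~\ref{sec:mix}. An operator is called
\emph{$k$-body} if it is a sum of normal-ordered products, each with at most $k$
creation and $k$ annihilation operators.

Let $|I\rangle$ and $|F\rangle$ be normalized eigenstates of $H$ in $P$. Let
$D_1^+$ and $D_2^+$ be the parts of the two dipole operators that take a valence
electron to an excited orbital, and let $D_2^-$ be the adjoint of $D_2^+$. The
amplitude is
\begin{equation}\label{eq:M}
 M=\langle F|D_2^-\,(E_I+\omega-H)^{-1}D_1^+|I\rangle ,
\end{equation}
where $\omega$ is the photon energy. For two beams one adds a second term with
the photons exchanged. The terms of the Judd-Ofelt theory \cite{JO} have the
same form, with $\omega=0$ and one dipole replaced by the odd crystal field.
Our results apply to each such term.

\subsection{Direct calculation}

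On $Q$ we define
\begin{equation}
 A_0=H_0-\omega,\qquad G=A_0^{-1},\qquad W=V-E_I,\qquad A=A_0+W .
\end{equation}
Thus $A$ contains the true denominators and $A_0$ the zero-order ones. The
change of partition
\begin{equation}\label{eq:shift}
 H_0\to H_0-\sigma\hat n,\qquad V\to V+\sigma\hat n
\end{equation}
leaves $H$ unaltered, so we may assume that $A_0\ge g>0$. States that cannot be
reached from $|I\rangle$ play no part, and $Q$ may be replaced by any closed
subspace that contains $D_1^+|I\rangle$ and is invariant under $G$ and $V$. The
photon energy is \emph{non-resonant} if $A$ has a bounded inverse there.

The direct calculation evaluates $M=-\langle F|D_2^-A^{-1}D_1^+|I\rangle$.
Iterating $A^{-1}=G-GWA^{-1}$ gives
\begin{equation}\label{eq:neumann}
 A^{-1}=\sum_{n=0}^{k-1}(-GW)^nG+(-GW)^kA^{-1}.
\end{equation}

\subsection{Many-body perturbation calculation}\label{sec:mbpt}

The many-body theory \cite{LM} seeks an operator $X$ from $P$ to $Q$ with
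$X|I\rangle=-A^{-1}D_1^+|I\rangle$ for every eigenstate. This operator obeys
$(\omega-H_0)X=D_1^++[V,X]$. Expanding in powers of $V$, we obtain
\begin{equation}\label{eq:rec}
 X_0=-GD_1^+,\qquad X_{n+1}=-G[V,X_n],\qquad T^{(n)}=D_2^-X_n .
\end{equation}
The operator $T^{(0)}$ is the second-order term, Eq.~(1) of Ref.~\cite{RBK}.
The operator $T^{(1)}=D_2^-GVGD_1^+-D_2^-G^2D_1^+V$ is the sum of their Eqs.~(2)
and (3), including the folded term.

Each $T^{(n)}$ is linked and $(n+1)$-body, with coefficients independent of $N$.
To see this, suppose that $X_n$ is a sum of connected terms
\[
 a_s^\dagger a_{v_1}^\dagger\cdots a_{v_{r-1}}^\dagger\,
 a_{u_r}\cdots a_{u_1},\qquad r\le n+1,
\]
where $s$ is an excited orbital and the others are valence orbitals. This is
true for $n=0$. Both $V$ and $X_n$ are even in the fermion operators, so the
uncontracted terms cancel in $[V,X_n]$. The surviving terms are connected, and
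$r$ increases by at most one. Those that annihilate an excited electron vanish
on $P$, and the rest create exactly one excited electron. The factor $G$ then
acts only on that orbital, as $(h-\omega)^{-1}$. Hence $X_{n+1}$ has the stated
form. Finally, $D_2^-$ must be contracted with $a_s^\dagger$, which leaves $r$
unchanged.

Since $V|I\rangle=E_I|I\rangle$, we have
$[V,X_n]|I\rangle=WX_n|I\rangle$. Therefore
\begin{equation}\label{eq:Mn}
 M^{(n)}\equiv\langle F|T^{(n)}|I\rangle
 =-\langle F|D_2^-(-GW)^nG\,D_1^+|I\rangle .
\end{equation}
The linked orders are thus the successive terms of Eq.~(\ref{eq:neumann}), and
\begin{equation}\label{eq:rem}
 M-\sum_{n=0}^{k-1}M^{(n)}=-\langle F|D_2^-(-GW)^kA^{-1}D_1^+|I\rangle .
\end{equation}

\subsection{Judd-Pooler perturbation calculation}

The Judd-Pooler series keeps the true energy $E_I$ in the denominators and has
no folded terms. With $R=(E_I+\omega-H_0)^{-1}$, which we assume to exist, its
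$n$th term is $\langle F|D_2^-(RV)^nRD_1^+|I\rangle$. Now the choice
$\sigma=E_I$ in Eq.~(\ref{eq:shift}) turns $G$ into $-R$ and $W$ into $V$. For a
given initial level, the Judd-Pooler series is therefore, term by term, the
linked series for shifted one-electron energies. The incompatibility described
in Ref.~\cite{RBK} disappears if the shift is allowed to depend on that level.

Equation~(\ref{eq:rem}) consequently holds for both series. If the excited
orbitals are raised by a large energy $\Delta$, with $V$ fixed, both remainders
are $O(\Delta^{-k-1})$. A sum of $k$ terms is of order $k+1$ in the usual
counting, and the three calculations agree through $(\Delta-\omega)^{-k}$. This
proves the rule stated in Ref.~\cite{RBK}.

\subsection{Convergence}

Agreement of the expansions does not imply their convergence. We introduce the
bounded Hermitian operator and the vectors
\begin{equation}
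 B=1+G^{1/2}WG^{1/2},\qquad
 \xi=G^{1/2}D_1^+|I\rangle,\qquad \eta=G^{1/2}D_2^+|F\rangle .
\end{equation}
The operator $B$ is the ratio of the true to the zero-order denominators. The
norms of $\xi$ and $\eta$ are found from expectation values of one-body
operators. Multiplication verifies the identities
\begin{equation}
 A^{-1}=G^{1/2}B^{-1}G^{1/2},\qquad
 B^{-1}=1-G^{1/2}(W-WA^{-1}W)G^{1/2},
\end{equation}
so $B$ is invertible exactly when the photon energy is non-resonant. In this
notation,
\begin{equation}\label{eq:spec}
 M=-\langle\eta|B^{-1}|\xi\rangle,\qquad
 M^{(n)}=-\langle\eta|(1-B)^n|\xi\rangle .
\end{equation}
In a finite basis $M^{(n)}$ is a sum of geometric sequences. The series
converges if and only if every eigenvalue of $B$ that contributes lies strictly
between 0 and 2.

Either series can fail while the other is exact. In Eq.~(6) of Ref.~\cite{RBK},
put $Z_2=0$, $C_c=C_d=C$ and $g=\Delta-\omega$. The many-body and Judd-Pooler
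series are then geometric, with ratios $(E_I-C)/g$ and $-C/(g-E_I)$. For
$C=E_I=2g/3$ these ratios are $0$ and $-2$, and for $C=0$, $E_I=-2g$ they are
$-2$ and $0$. Neither case is resonant.

\section{Weighted calculation}\label{sec:weight}

Let $\Sigma$ be a compact set of real numbers that does not contain zero. For
$k\ge1$ define
\begin{equation}
 \epsilon_k(\Sigma)=\min_{\deg p<k}\ \max_{x\in\Sigma}
 \left|\frac1x-p(x)\right| .
\end{equation}
We write a minimizing polynomial as $p_k(x)=\sum_{n<k}w_n(1-x)^n$, and use its
coefficients as weights:
\begin{equation}\label{eq:Tk}
 T_k=\sum_{n=0}^{k-1}w_nT^{(n)} .
\end{equation}
The weights depend only on $k$ and $\Sigma$.

\begin{result}\label{res:upper}
The operator $T_k$ is linked and $k$-body. For every initial state for which the
spectrum of $B$ lies in $\Sigma$, and for every final state,
\begin{equation}\label{eq:bound}
 \bigl|M-\langle F|T_k|I\rangle\bigr|
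 \le\epsilon_k(\Sigma)\,\|\xi\|\,\|\eta\| .
\end{equation}
At any non-resonant photon energy, $\Sigma$ can be chosen so that
$\epsilon_k(\Sigma)$ decreases geometrically with $k$.
\end{result}

The first statement follows from Section~\ref{sec:mbpt}. By Eq.~(\ref{eq:spec}),
the error is $-\langle\eta|B^{-1}-p_k(B)|\xi\rangle$, and the spectral theorem
gives Eq.~(\ref{eq:bound}). The last statement is established in the next two
subsections.

Only the denominators belonging to $|I\rangle$ enter. High-lying levels of $P$
may be resonant, or may overlap the excited configurations, without affecting
the bound. Also, $\epsilon_k=0$ when $\Sigma$ has at most $k$ points. In the
four-state model of Ref.~\cite{RBK}, the weighted third-order calculation $T_2$
is therefore exact for all non-resonant values of the parameters.

\subsection{Photon energies below the first resonance}

Suppose that $A\ge a>0$. Then $A_0\le A+\|W\|\le(1+\|W\|/a)A$, and so
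\begin{equation}\label{eq:ab}
 \frac{a}{a+\|W\|}\le B\le1+\frac{\|W\|}{g}.
\end{equation}
We may therefore take $\Sigma=[\alpha,\beta]$ with $0<\alpha<\beta$, using these
limits or any sharper ones. The limits do not involve the highest orbital
energy, so the continuum causes no difficulty.

The best polynomial on an interval is classical (see Ref.~\cite{KVZ}). Put
\[
 c_\pm=\frac{\sqrt\beta\pm\sqrt\alpha}{2},\qquad q=\frac{c_-}{c_+},\qquad
 y=\frac{2x-\alpha-\beta}{\beta-\alpha},
\]
and let $C_j(\cos\theta)=\cos j\theta$ be the Chebyshev polynomials. Then
\begin{align}
 \epsilon_k([\alpha,\beta])&=\frac{\beta-\alpha}{2\alpha\beta}\,q^{k-1},
 \label{eq:eps}\\
 1-xp_k(x)&=(-1)^k\epsilon_k
 \left[c_+^2C_k(y)+2c_+c_-C_{k-1}(y)+c_-^2C_{|k-2|}(y)\right].
 \label{eq:pk}
\end{align}
To check this, set $y=\cos\theta$, so that $x=|c_+e^{i\theta}+c_-|^2$ on the
interval. The bracket is the real part of
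$e^{i(k-2)\theta}(c_+e^{i\theta}+c_-)^2$. It therefore equals $x\cos\psi$, where
$\psi$ runs continuously from $0$ to $k\pi$. The error $1/x-p_k$ thus takes its
extreme values $\pm\epsilon_k$ alternately at $k+1$ points, which characterizes
the best approximation \cite{Cheney}. The point $x=0$ corresponds to
$e^{i\theta}=-q$. There the bracket equals $(-1)^k\alpha\beta/(2c_+^2q^k)$, so
the right side of Eq.~(\ref{eq:pk}) is 1 and $p_k$ is indeed a polynomial.

The two lowest operators are
\begin{equation}\label{eq:T12}
 T_1=\frac{\alpha+\beta}{2\alpha\beta}\,T^{(0)},\qquad
 T_2=\frac{(\sqrt\alpha+\sqrt\beta)^2-2}{2\alpha\beta}\,T^{(0)}
     +\frac{1}{\alpha\beta}\,T^{(1)} .
\end{equation}
They reduce to the ordinary partial sums as $\alpha$ and $\beta$ tend to 1.

\subsection{Photon energies between resonances}

In general $B$ is bounded and invertible, so its spectrum lies in a set
$\Sigma_{\alpha\beta}=[-\beta,-\alpha]\cup[\alpha,\beta]$. On such a set the odd
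part of any polynomial approximates $1/x$ at least as well as the polynomial
itself. The best odd polynomial of degree $2l-1$ was found by Privalov
\cite{Privalov}, and is given explicitly, with its error, in Theorem~1 of
Ref.~\cite{Sunderhauf}. After rescaling, that theorem gives
\begin{equation}\label{eq:two}
 \epsilon_{2l}(\Sigma_{\alpha\beta})=\epsilon_{2l+1}(\Sigma_{\alpha\beta})
 =\frac{\beta-\alpha}{\alpha\beta}
  \left(\frac{\beta-\alpha}{\beta+\alpha}\right)^{l-1},\qquad l\ge1 .
\end{equation}
This completes the proof of Result~\ref{res:upper}.

\subsection{Spin-forbidden transitions}

For a weak spin-forbidden line, the error should be compared with a small
amplitude. We now show that it is suppressed by the same factor. Suppose that
$H_0$ and the dipoles are spin-independent, and that the spectrum of $B$ on the
whole of $Q$ lies in $[\alpha,\beta]$. Let $\Pi$ project onto the dominant total
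spin of $|I\rangle$. Then
\begin{multline}\label{eq:spin}
 \bigl|M-\langle F|T_k|I\rangle\bigr|\le\epsilon_k\biggl\{
 \|\Pi\eta\|\,\|\xi\|+\|\eta\|\,\|(1-\Pi)\xi\|\\
 +\frac{\|[\Pi,V]\|}{g\alpha}
 \Bigl(1+\frac{2\beta k^2}{\beta-\alpha}\Bigr)\|\eta\|\,\|\xi\|\biggr\}.
\end{multline}
The first two terms measure the spin admixtures in the final and initial states.
Only the spin-orbit part of $V$ contributes to the third.

To derive this, put $\rho(x)=1-xp_k(x)$ and $e=\rho(B)B^{-1}$, so that
$\|e\|\le\epsilon_k$. The decomposition $e=\Pi e+e(1-\Pi)-[\Pi,e]$ gives the
first two terms, and leaves
\[
 [\Pi,e]=[\Pi,\rho(B)]B^{-1}-e\,[\Pi,B]B^{-1}.
\]
Let $Y=(2B-\alpha-\beta)/(\beta-\alpha)$. The Chebyshev recurrence gives, by
induction,
\[
 [\Pi,C_j(Y)]=U_{j-1}(Y)[\Pi,Y]
 +2\sum_{l=1}^{j-1}U_{j-1-l}(Y)[\Pi,Y]C_l(Y),
\]
where the $U_l$ are the Chebyshev polynomials of the second kind. Since
$\|U_l(Y)\|\le l+1$, the norm of this commutator is at most $j^2\|[\Pi,Y]\|$.
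Equation~(\ref{eq:pk}), with $(c_++c_-)^2=\beta$, then gives
$\|[\Pi,\rho(B)]\|\le\epsilon_k\beta k^2\|[\Pi,Y]\|$. Finally,
$\|[\Pi,B]\|\le\|[\Pi,V]\|/g$ and $\|B^{-1}\|\le1/\alpha$, and
Eq.~(\ref{eq:spin}) follows.

\section{Model calculation}\label{sec:model}

One might hope to improve on $T_k$ by summing the $k$-body diagrams to infinite
order, or by fitting the parameters of a general $k$-body operator. The
following result shows that no such procedure has a better guarantee.

\begin{result}\label{res:lower}
Let $1\le k<\min(N,m-N)$, and let $\Sigma$ have more than $k$ points. There is a
system of the kind described in Section~\ref{sec:pt}, with $k+1$ excited
orbitals, $D_1=D_2$, $E_F-E_I=2\omega$ and the spectrum of $B$ in $\Sigma$, for
which every $k$-body operator $T$ has
\begin{equation}
 \bigl|M-\langle F|T|I\rangle\bigr|=\epsilon_k(\Sigma)\,\|\xi\|\,\|\eta\|>0 .
\end{equation}
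\end{result}

The condition on $k$ is necessary. Every operator on $P$ is $N$-body and, by
particle-hole conjugation, also $(m-N)$-body. Results~\ref{res:upper} and
\ref{res:lower} therefore determine the smallest worst-case error for every $k$.
It is $\epsilon_k(\Sigma)\|\xi\|\|\eta\|$ for $k<\min(N,m-N)$, and zero
otherwise.

\subsection{Intermediate states}

We first construct a tridiagonal matrix, following the idea of Ref.~\cite{MS}.
The polynomial $1-xp_k(x)$ has at most $k$ zeros, so $\epsilon_k>0$. By the
alternation theorem for compact subsets of the line \cite{Cheney}, there are
points $x_0<\dots<x_k$ in $\Sigma$ and a sign $\tau$ such that
\begin{equation}\label{eq:alt}
 \frac1{x_j}-p_k(x_j)=\tau(-1)^j\epsilon_k .
\end{equation}
Give these points the weights
\[
 \mu_j\propto\prod_{l\ne j}|x_j-x_l|^{-1},\qquad\sum_j\mu_j=1,
\]
and let $\phi_0=1,\phi_1,\dots,\phi_k$ be the corresponding orthonormal
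polynomials. In this basis, multiplication by $x$ is a real symmetric
tridiagonal matrix $J$, with eigenvalues $x_0,\dots,x_k$.

For any function $f$, the sum $\sum_j\mu_j(-1)^jf(x_j)$ is proportional to the
$k$th divided difference of $f$. It vanishes when $f$ is a polynomial of degree
less than $k$. The function $(-1)^j$ has unit norm, so
$\phi_k(x_j)=\pm(-1)^j$. Using Eq.~(\ref{eq:alt}), we find
\begin{equation}\label{eq:corner}
 (J^{-1})_{k0}=\sum_j\mu_j\phi_k(x_j)\Bigl(\frac1{x_j}-p_k(x_j)\Bigr)
 =\pm\epsilon_k .
\end{equation}

\subsection{Many-electron Hamiltonian}

Choose valence orbitals $u_0,\dots,u_k$ and $v_0,\dots,v_k$, and a further
$N-k-1$ valence orbitals that remain occupied throughout. This requires
$N+k+1\le m$, as assumed. The excited orbitals are $s_0,\dots,s_k$. In units
where $g=1$, we take $H_0=(\omega+1)\hat n$ and
\begin{align}
 V={}&\sum_{j=0}^k(J_{jj}-1)\,a_{s_j}^\dagger a_{s_j}
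 +\sum_{j=1}^kJ_{j,j-1}\bigl(a_{s_j}^\dagger a_{s_{j-1}}
 a_{v_j}^\dagger a_{u_j}+\mbox{h.c.}\bigr)\notag\\
 &+2\omega\,a_{v_0}^\dagger a_{v_0}(1-\hat n),\\
 D_1^+={}&D_2^+=a_{s_0}^\dagger a_{u_0}+a_{s_k}^\dagger a_{v_0}.
\end{align}
The perturbation is two-body and commutes with $\hat n$. Each step of the
excited electron along the chain moves one more valence electron from $u_j$ to
$v_j$.

Let $|I\rangle$ be the determinant with all the $u_j$ occupied, and $|F\rangle$
the one with all the $v_j$ occupied. Only the last term of $V$ acts on $P$, so
these are eigenstates, with $E_I=0$ and $E_F=2\omega$. Define
\[
 |\chi_0\rangle=D_1^+|I\rangle,\qquad
 |\chi_j\rangle=a_{s_j}^\dagger a_{s_{j-1}}a_{v_j}^\dagger a_{u_j}
 |\chi_{j-1}\rangle .
\]
In $|\chi_j\rangle$ the orbitals $s_j$, $v_1,\dots,v_j$ and $u_{j+1},\dots,u_k$
are occupied. These $k+1$ states are orthonormal and span an invariant
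subspace, which we take as $Q$. On it $G=1$ and $A=B=J$. Furthermore,
$\xi=|\chi_0\rangle$ and $\eta=\pm|\chi_k\rangle$. Equations~(\ref{eq:spec}) and
(\ref{eq:corner}) then give
\begin{equation}
 |M|=\epsilon_k(\Sigma),\qquad\|\xi\|=\|\eta\|=1 .
\end{equation}
However, $|I\rangle$ and $|F\rangle$ differ in $k+1$ occupied orbitals. Every
$k$-body operator has a zero matrix element between them, and
Result~\ref{res:lower} follows.

When $\Sigma$ is an interval, the restriction to the chain is not needed. On
the full intermediate space, $B$ is a direct sum of principal submatrices of
$J$, up to phases, and their eigenvalues lie between $x_0$ and $x_k$.

\section{Configuration mixing}\label{sec:mix}

Reid, Burdick and Kooy proposed enlarging the model space to include the excited
configuration. We now allow any finite set of orbitals and any one- and two-body
Hamiltonian, so that odd crystal fields and core excitations are included. We
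consider a single beam, with a Hermitian one-body dipole operator $D$, and exact
eigenstates with $E_F-E_I=2\omega$. Then
\begin{equation}
 M=-\sum_S\frac{\langle F|D|S\rangle\langle S|D|I\rangle}{x_S},\qquad
 x_S=E_S-E_I-\omega .
\end{equation}
Errors will be measured in units of $\|D|I\rangle\|\,\|D|F\rangle\|$. Conditions
on the $x_S$ refer only to states with $\langle S|D|I\rangle\ne0$.

We write $LX=[H,X]$, and let $0<a<b$. Expansions of two-photon amplitudes in
commutators have been studied before \cite{Fratini}. Our concern is the best
one. By a \emph{linked formula of degree less than $k$} we mean a rule that
produces an operator from $H$, $D$ and $\omega$, without reference to the states,
and has two properties. Its coefficients are polynomials of degree less than
$k$ in the matrix elements of $H$, and it gives a one-body operator whenever $H$
is one-body. Any sum of connected diagrams of that degree, with numerical
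coefficients, qualifies.

\begin{result}\label{res:mix}
Let $p$ be the best odd approximation to $1/x$ on $\Sigma_{ab}$ of degree less
than $k$, and put
\begin{equation}\label{eq:comm}
 \widetilde T_k=\tfrac12\bigl[\,p(L-\omega)D,\;D\,\bigr].
\end{equation}
\begin{enumerate}
\item[(i)] The operator $\widetilde T_k$ is linked and $k$-body. If all the $x_S$
lie in $\Sigma_{ab}$, its error is at most $\epsilon_k(\Sigma_{ab})$. No $k$-body
operator has a smaller worst-case error over such systems.
\item[(ii)] No linked formula of degree less than $k$ has a worst-case error below
$\epsilon_k(\Sigma_{ab})$, even over systems with all the $x_S$ in $[a,b]$. For
those systems, an unlinked formula of the same degree achieves
$\epsilon_k([a,b])$.
\end{enumerate}
\end{result}

As in Section~\ref{sec:mbpt}, each commutator with $H$ is connected and raises the
number of bodies by at most one. The commutator with $D$ does not raise it.
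Put $Z=p(L-\omega)D$. Since $E_F-E_S-\omega=-x_S$, we have
\[
 \langle S|Z|I\rangle=p(x_S)\langle S|D|I\rangle,\qquad
 \langle F|Z|S\rangle=p(-x_S)\langle F|D|S\rangle .
\]
As $p$ is odd,
\begin{equation}\label{eq:sump}
 \langle F|\widetilde T_k|I\rangle
 =-\sum_S\langle F|D|S\rangle\langle S|D|I\rangle\,p(x_S).
\end{equation}
The Cauchy-Schwarz inequality gives the bound in (i). The model of
Section~\ref{sec:model}, with $\Sigma=\Sigma_{ab}$ and $D=D_1^++(D_1^+)^\dagger$,
shows that it cannot be improved.

For (ii), take two non-interacting electrons and orbitals $u,s,v,z$ with energies
$0$, $\omega+x$, $2\omega$, $0$. Let
$D=a_s^\dagger a_u+a_v^\dagger a_s+\mbox{h.c.}$ A linked formula gives a one-body
operator, in which the coefficient of $a_v^\dagger a_u$ is a polynomial $t(x)$ of
degree less than $k$. Now compare two transitions:
\begin{itemize}
\item The transition $uz\to vz$ passes through $sz$, with $x_S=x$. Its amplitude
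is $-1/x$.
\item The transition $us\to vs$ passes through $uv$, with $x_S=-x$. Antisymmetry
supplies a further minus sign, so its amplitude is also $-1/x$.
\end{itemize}
In both cases the dipole norms are 1 and the formula predicts $t(x)$. The first
transition has $x_S$ in $[a,b]$ when $x$ is in $[a,b]$, and the second when $x$ is
in $[-b,-a]$. Thus $-t$ must approximate $1/x$ on all of $\Sigma_{ab}$, and its
error is at least $\epsilon_k(\Sigma_{ab})$. On the other hand, the unlinked
product $-DZ$ has the matrix element (\ref{eq:sump}) for any polynomial $p$, odd or
not. Choosing the best polynomial on $[a,b]$ completes the proof.

By Eqs.~(\ref{eq:eps}) and (\ref{eq:two}), the logarithm of the error falls with
each order by about $a/b$ for the linked formula and $2\sqrt{a/b}$ for the unlinked
one, when $b\gg a$. Requiring linked diagrams therefore has a definite cost. The
operator $T_k$ avoids this cost because it uses the division into valence and
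excited orbitals, and so knows which orbitals are initially empty.

\section{Consequences for Gd$^{3+}$ and Eu$^{2+}$}

For a calculation in $4f^7+4f^65d$ with a single $5d$ orbital energy, $A_0$ is the
number $g=\Delta-\omega$. If the true denominators lie between $a>0$ and $b$, we
can take $\alpha=a/g$ and $\beta=b/g$. Equation~(\ref{eq:bound}) then reduces to
Eq.~(\ref{eq:headline}). Since $N=m-N=7$, Result~\ref{res:lower} applies to
$k=1,\dots,6$, and the ten $5d$ spin-orbitals are enough to hold the chain.

For $k=1$, the best operator is the closure approximation with the harmonic mean
of $a$ and $b$ as its denominator. No fitted one-body operator has a better
guarantee. For $k=2$, the best operator uses the existing second- and third-order
diagrams, with the two weights of Eq.~(\ref{eq:T12}).

The ordinary series diverges as soon as a contributing denominator reaches $2g$.
Moving the zero-order energy to the middle of the band restores convergence, but
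only with the ratio $(b-a)/(b+a)$. For example, if $b=9a$, the worst-case errors
are $(4/5)^k$ for that series and $(4/9)\,2^{1-k}$ for $T_k$, in units of
$\|D_1^+|I\rangle\|\,\|D_2^+|F\rangle\|/a$. At third order ($k=2$) these are $0.64$
and $0.22$, and at $k=6$ they are $0.26$ and $0.014$. The gain in the rate of
convergence grows with $b/a$, so it is greatest when the $5d$ levels are low, as in
Eu$^{2+}$.

\section{Conclusion}

The direct, many-body and Judd-Pooler calculations agree to all orders, and the
two series are linked expansions for different one-electron energies. Either can
diverge. Weighting the orders gives a linked calculation that converges whenever
the photon energy is non-resonant. Its worst-case error is exactly that of the
best polynomial approximation to $1/x$, and no operator involving the same number
of electrons can improve on it.

The optimality concerns the worst case over one- and two-body Hamiltonians. Our
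model is neither rotationally invariant nor of Coulomb form, and the error for a
particular ion may be much smaller. We have not made a numerical calculation for
any ion. With configuration mixing, our result requires a finite basis and the
eigenstates of the enlarged space. A sharp bound for an operator that absorbs
this mixing into $4f^N$ alone remains to be found.

\end{document}
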